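\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Generalized refracted L\'evy processes:\\ exit problem and a criterion for strong solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the stochastic differential equation driven by one spectrally negative L\'evy process above zero and by an independent one below zero. For every such pair we prove weak existence and uniqueness in law, solve the exit problem, and show that the solution depends continuously on the pair. This removes the restriction on the Gaussian component in the results of Noba and Yano and answers the questions they raised about the equation. We then give, again for every pair, a necessary and sufficient condition for the solution to be strong. It fails already for some pairs of stable processes with the same index.
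\end{abstract}

\section{Introduction}

Let $U$ be a real-valued process, and let $\tau_a^+$ and $\tau_b^-$ be its first passage times above $a$ and below $b$. The two-sided \emph{exit problem} asks for $\bE_x(e^{-q\tau_a^+};\tau_a^+<\tau_b^-)$. For a spectrally negative L\'evy process the answer is a ratio of two values of the $q$-scale function. Kyprianou and Loeffen \cite{KL} showed that an identity of the form
\begin{equation}\label{ratio}
\bE_x\big(e^{-q\tau_a^+};\tau_a^+<\tau_b^-\big)=\frac{W_U^{(q)}(x,b)}{W_U^{(q)}(a,b)}
\end{equation}
persists when a positive constant is added to the drift below zero. Their \emph{refracted L\'evy process} is the unique strong solution of a stochastic differential equation.

Noba and Yano \cite{NY} allowed the whole L\'evy triplet to change at zero. For independent spectrally negative L\'evy processes $X$ and $Y$ they proposed the equation
\begin{equation}\label{NYeq}
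U_t=x+\int_{(0,t]}1_{\{U_{s-}\ge0\}}dX_s+\int_{(0,t]}1_{\{U_{s-}<0\}}dY_s .
\end{equation}
They left open the existence of a solution when $X$ has unbounded variation, and uniqueness beyond the compound Poisson case. Assuming that $X$ has no Gaussian component, they instead built a process from excursions, proved \eqref{ratio} for it \cite[Theorem 6.2]{NY}, and obtained it as the limit of a particular compound Poisson approximation \cite[Theorem 8.1]{NY}. Noba \cite{No} extended the construction to standard processes without positive jumps. Gaussian components are allowed there. The construction then contains a free parameter, the scale functions are defined through excursion measures, and the approximating processes have modified jumps. The existence problem for \eqref{NYeq} is recalled as open in \cite{BRP}, and the restriction on the Gaussian component is retained in \cite{SW}.

Strong solvability is understood in Brownian cases. If $X$ and $Y$ are Brownian motions, the solution is strong; see Prokaj \cite{Pr}, Fernholz et al.\ \cite{FIKP} and Le Jan and Raimond \cite{LR}. If $X$ is a Brownian motion and $Y$ is a positive drift, one is led to sticky Brownian motion, which is not a strong solution; see \cite{Wa,KSS}.

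In this paper we settle these questions for all pairs $(X,Y)$. It is convenient to attach the point $0$ to $Y$ and to study
\begin{equation}\label{SDE}
U_t=x+\int_{(0,t]}1_{\{U_{s-}>0\}}dX_s+\int_{(0,t]}1_{\{U_{s-}\le0\}}dY_s .
\end{equation}
This equation always has a weak solution, unique in law (Theorem \ref{weak}). Equation \eqref{NYeq} has the same solutions, except when $X$ has a Gaussian component and $Y$ has bounded variation, in which case it has none (Corollary \ref{sticky}). We prove \eqref{ratio} with an explicit $W_U^{(q)}$, in which the Gaussian component contributes one additional term (Theorem \ref{exit}). We also show that every approximation of $(X,Y)$ in law yields an approximation of $U$ (Theorem \ref{approx}).

Our main result, Theorem \ref{main}, decides when the solution is strong. It is always so when $X$ has bounded variation. Otherwise it is so if and only if a certain series diverges, whose terms are built from the Laplace exponents of $X$ and $Y$ and the Wiener--Hopf factors of $X-Y$. No regularity is required of the L\'evy measures. For example, if the Laplace exponents are $\Psi_X(\lambda)=c_X\lambda^\alpha$ and $\Psi_Y(\lambda)=c_Y\lambda^\beta$ with $\alpha,\beta\in(1,2]$, the solution is strong exactly when
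\begin{equation}\label{stable}
\alpha<\beta,\qquad\text{or}\qquad \alpha=\beta=2,\qquad\text{or}\qquad \alpha=\beta\ \text{ and }\ c_X\le c_Y .
\end{equation}
If $X$ has a Gaussian component, the solution is strong exactly when
\begin{equation}\label{gauss}
\int^\infty\sqrt{\Psi_Y(\lambda)}\,\frac{d\lambda}{\lambda^2}=\infty .
\end{equation}

Two of our tools have earlier origins. For weak uniqueness we read \eqref{SDE} as a rule for sharing time between two paths, and solve it by matching their running extrema. This is the follow-the-leader construction for multi-armed bandits of Mandelbaum \cite{Ma}; see also \cite{KM}, and \cite{RU} for a time-change equation in which one path is a drift. For pathwise uniqueness we observe two solutions only while they are on opposite sides of zero, as is done for Brownian motions in \cite{LR,Pr}. In this clock their distance evolves autonomously. The main work is to decide whether it can leave zero in a finite amount of the original time.

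The paper is arranged as follows. Section 2 fixes notation. Section 3 treats weak solutions, and Section 4 the exit and approximation problems. Section 5 states the criterion and studies the distance process. Section 6 contains estimates of passage times. The two directions of the criterion are proved in Sections 7 and 8, and Section 9 gives examples.

\section{Notation and preliminaries}

L\'evy processes start from $0$. For a c\`adl\`ag path $Z$ we write $\ov Z$ and $\un Z$ for its running supremum and infimum, and put
\[
T_r^+(Z)=\inf\{t\ge0:Z_t>r\},\qquad T_r^-(Z)=\inf\{t\ge0:Z_t<-r\},\qquad r\in\bR .
\]
We denote by $\be_p,\be_p'$ exponential times of rate $p$, independent of each other and of everything else. Path spaces carry the Skorokhod topology. A \emph{solution} of \eqref{SDE} is an adapted c\`adl\`ag process satisfying it, on a filtered space with the usual conditions for which $(X,Y)$ is an $(\cF_t)$-L\'evy process with independent components. It is \emph{strong} if it is adapted to the augmented filtration of $(X,Y)$.

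For any L\'evy process $Z$, the variable $Z_{\be_p}-\un Z_{\be_p}$ is independent of $\un Z_{\be_p}$ and has the law of $\ov Z_{\be_p}$. The strong Markov property gives, for $r\in\bR$ and $\lambda\ge0$,
\begin{equation}\label{over}
\bE\big(e^{-\lambda\ov Z_{\be_p}};\ov Z_{\be_p}>r\big)=\bE\big(e^{-pT_r^+-\lambda Z(T_r^+)};T_r^+<\infty\big)\,\bE e^{-\lambda\ov Z_{\be_p}} .
\end{equation}
If $Z$ has unbounded variation, then $0$ is regular for both open half-lines.

We call $Z$ \emph{spectrally negative} if it has no positive jumps and is not non-increasing; a positive linear drift is allowed. The following facts about such processes are in \cite[Chapters III, VI, VII]{Be} and \cite[Chapters 6, 8, 10]{Ky}. Let $\Psi_Z(\lambda)=\log\bE e^{\lambda Z_1}$, let $\Phi_Z$ be its right inverse, which is concave, and let $\sigma_Z$ and $\Pi_Z$ be the Gaussian coefficient and the L\'evy measure. The point $0$ is regular for $(0,\infty)$, and
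\begin{equation}\label{up}
\bE e^{-pT_r^+}=\bP(\ov Z_{\be_p}>r)=e^{-\Phi_Z(p)r},\qquad r\ge0 .
\end{equation}
The bivariate descending ladder process has exponent $\kappa_p(\lambda)=(\Psi_Z(\lambda)-p)/(\lambda-\Phi_Z(p))$, and
\begin{equation}\label{down}
\bE e^{\lambda\un Z_{\be_p}}=\frac{\kappa_p(0)}{\kappa_p(\lambda)},\qquad
\bP(-\un Z_{\be_p}\le r)\asymp\frac{\kappa_p(0)}{\kappa_p(1/r)} .
\end{equation}
Here $\asymp$ means that the ratio lies between two positive universal constants \cite[Proposition III.1]{Be}. The last probability is a multiple of a renewal function, so it is subadditive in $r$. The process creeps downwards if and only if $\sigma_Z>0$. It spends positive time at its supremum if and only if it has bounded variation.

The scale function $W_Z^{(q)}$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and has Laplace transform $1/(\Psi_Z-q)$; we put $W_Z=W_Z^{(0)}$. The function $e^{-\Phi_Z(q)r}W_Z^{(q)}(r)$ is non-decreasing, subadditive and log-concave on $(0,\infty)$. Thus $W_Z^{(q)}$ is locally Lipschitz there, with a right-continuous right derivative $W_Z^{(q)\prime}$. Moreover $r/W_Z^{(q)}(r)\to\sigma_Z^2/2$ as $r\downarrow0$. Put $\widetilde\Pi_Z(du\,dv)=1_{\{u<0<v\}}\Pi_Z(du-v)dv$. For $0<x<a$, writing $W=W_Z^{(q)}$, $\tau=T_x^-$ and $\sigma=T_{a-x}^+$, we have
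\begin{align}
\bE(e^{-q\sigma};\sigma<\tau)&=W(x)/W(a),\label{two1}\\
\bE(e^{-q\tau};\tau<\sigma)&=1+q\int_0^xW-\frac{W(x)}{W(a)}\Big(1+q\int_0^aW\Big),\label{two2}\\
\bE(e^{-q\tau}F(x+Z_\tau);\tau<\sigma)&=\int F(u)\Big(\frac{W(x)W(a-v)}{W(a)}-W(x-v)\Big)\widetilde\Pi_Z(du\,dv)\label{two3}
\end{align}
for measurable $F\ge0$ on $(-\infty,0]$ with $F(0)=0$.

We shall use the following standard analogue of Knight's theorem.

\begin{Lem}\label{knight}
Let $\Lambda$ be an $\bR^d$-valued $(\cF_t)$-L\'evy process, let $\Gamma_1,\Gamma_2$ be disjoint predictable sets, and put $A^j_t=\int_0^t1_{\Gamma_j}ds$. On an extension of the space there are independent copies $\Lambda^1,\Lambda^2$ of $\Lambda$, independent of $\cF_0$, such that $\int_{(0,t]}1_{\Gamma_j}d\Lambda=\Lambda^j(A^j_t)$.
\end{Lem}

\begin{proof}
The integral is constant wherever $A^j$ is, and it converges at infinity if $A^j_\infty<\infty$. This defines $\Lambda^j$ up to time $A^j_\infty$, after which we continue it with an independent copy of $\Lambda$. Let $\psi$ be the characteristic exponent of $\Lambda$. For step functions $\theta_1,\theta_2$ with compact support put $\theta(t)=\sum_j1_{\Gamma_j}(t)\theta_j(A^j_t)$. The local martingale $\exp(i\int_0^t\theta\cdot d\Lambda+\int_0^t\psi(\theta)ds)$ is bounded. Letting $t\to\infty$ and including the continuations, we get
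$\bE(\exp(i\sum_j\int\theta_j\cdot d\Lambda^j)\mid\cF_0)=\exp(-\sum_j\int\psi(\theta_j)ds)$.
\end{proof}

\section{Weak solutions}

In this section $X$ and $Y$ may have jumps of both signs, since we shall need this in Section 5. We assume only that they are independent and that
\begin{equation}\label{reg}
\text{$0$ is regular for $(0,\infty)$ for both $X$ and $Y$.}
\end{equation}
For a predictable set $\Gamma$ put $A_t=\int_0^t1_\Gamma ds$ and $B_t=t-A_t$. Lemma \ref{knight} gives copies $f,f^*$ of $X$ and $g,g^*$ of $Y$, all independent, such that
\begin{gather}
U_t:=x+\int_{(0,t]}1_\Gamma dX+\int_{(0,t]}1_{\Gamma^c}dY=x+f(A_t)+g(B_t),\label{rep}\\
X_t=f(A_t)+f^*(B_t),\qquad Y_t=g^*(A_t)+g(B_t).\label{rep2}
\end{gather}
The \emph{error} $\eps_T$ of $U$ is the least $\eps\ge0$ such that, for almost every $t\le T$, we have $U_t\ge-\eps$ if $t\in\Gamma$ and $U_t\le\eps$ if $t\notin\Gamma$. Solutions of \eqref{NYeq} and of \eqref{SDE} have zero error. Put $\iota(s)=-x-\un f(s)$.

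\begin{Lem}\label{alloc}
On $\{\eps_T\le\eps\}$ we have, for $t\le T$,
\begin{equation}\label{sand}
\iota(s)\le\ov g(B_t)+\eps\quad(s<A_t),\qquad \ov g(c)\le\iota(A_t)+\eps\quad(c<B_t).
\end{equation}
If $\eps_T=0$ for all $T$, then almost surely
\begin{gather}
A_t=\mathrm{Leb}\{s\in[0,t]:\iota(s)<\ov g(t-s)\},\label{A}\\
\inf\{t:A_t>s\}=s+T^+_{\iota(s)}(g),\qquad \inf\{t:B_t>c\}=c+T^-_{x+\ov g(c)}(f).\label{inv}
\end{gather}
\end{Lem}

\begin{proof}
For almost every $s<A_t$ there is $t'\le t$ with $A_{t'}=s$ and $U_{t'}\ge-\eps$. Hence $-x-f(s)\le\ov g(B_t)+\eps$. By right-continuity this holds for every $s<A_t$, which gives the first inequality. The second is symmetric.

For a fixed level $r$, quasi-left-continuity and \eqref{reg} show that almost surely $\ov g$ does not equal $r$ on a non-degenerate interval. The independent path $\iota$ has only countably many levels of constancy. So almost surely $\iota$ and $\ov g$ have no common level of constancy, and the non-decreasing function $s\mapsto\iota(s)-\ov g(t-s)$ has at most one zero. By \eqref{sand} with $\eps=0$, it is non-positive for $s<A_t$ and non-negative for $s>A_t$. This proves \eqref{A}, and also $B_t=\mathrm{Leb}\{c\le t:\ov g(c)<\iota(t-c)\}$. These two formulas say that $A$ and $B$ are the inverses of the increasing right-continuous functions in \eqref{inv}.
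\end{proof}

\begin{Lem}\label{limit}
Let $\Lambda^k$ be $\bR^d$-valued L\'evy processes, each with respect to its own filtration, converging in law to $\Lambda$. Suppose that their first two coordinates $X^k,Y^k$ are independent, and that the corresponding coordinates $X,Y$ of $\Lambda$ satisfy \eqref{reg}. Let $U^k$ be of the form \eqref{rep}, driven by $(X^k,Y^k)$ and started from $x_k\to x$, with $\eps_T^k\to0$ in probability for every $T$. Then $(U^k,\Lambda^k)$ is tight, and every limit point gives a solution of \eqref{SDE} in a filtration for which $\Lambda$ is a L\'evy process. The same holds jointly for two such sequences $U^k,V^k$.
\end{Lem}

\begin{proof}
The triplets of $\Lambda^k$ converge. By the L\'evy--It\^o decomposition, the integrals $\int H\,d\Lambda^k$ with $H$ predictable and $|H|\le1$ are therefore bounded in probability on $[0,T]$, uniformly in $H$ and $k$. For the same reason they are uniformly small in probability when $\int_0^T|H|dt$ is. Aldous' criterion gives tightness. Independence of the increments of $\Lambda^k$ from the past passes to the limit.

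We claim that for $\delta>0$
\begin{equation}\label{kry}
\limsup_{k\to\infty}\bE\int_0^T1_{\{U^k_t\le\delta\}}dA^k_t\le\int_0^T\bP(\ov X_s\le3\delta)ds .
\end{equation}
Drop the index $k$ and work on $\{\eps_T\le\eps\}$, where $0<\eps<\delta/2$. For $s<A_T$ let $t=\inf\{t':A_{t'}>s\}$. By \eqref{sand}, $B_t$ lies between $T^+_{\iota(s)-2\eps}(g)$ and $T^+_{\iota(s)+\eps}(g)$. Hence
\[
U_t\ge f(s)-\un f(s)-2\eps+\inf\{\hat g(c):c\le T^+_{3\eps}(\hat g)\},
\]
where $\hat g$ is $g$ restarted at the first of these two times. For any $h>0$, the infimum is below $-\delta$ with probability at most $\bP(\ov Y{}^k_h\le3\eps)+\bP(\un Y{}^k_h\le-\delta)$. By \eqref{reg}, this vanishes when $k\to\infty$, $\eps\to0$ and $h\to0$ in that order. Since $f(s)-\un f(s)$ has the law of $\ov X{}^k_s$, we obtain \eqref{kry}.

Let $\chi_\delta:\bR\to[0,1]$ be continuous, equal to $0$ on $(-\infty,\delta/2]$ and to $1$ on $[\delta,\infty)$. On $\{\eps^k_T\le\delta/2\}$ we have $|1_{\Gamma_k}-\chi_\delta(U^k)|\le1_{\Gamma_k}1_{\{U^k\le\delta\}}$ almost everywhere on $[0,T]$. The right side of \eqref{kry} tends to $0$ with $\delta$, by \eqref{reg}. Thus
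\[
U^k-x_k-Y^k-\int\chi_\delta(U^k_-)\,d(X^k-Y^k)
\]
tends to $0$ in probability, locally uniformly, as $k\to\infty$ and then $\delta\to0$. For fixed $\delta$ the integral converges jointly with $(U^k,\Lambda^k)$ along a convergent subsequence, by the continuity theorem for stochastic integrals with predictably uniformly tight integrators \cite[Theorem VI.6.22]{JS}. Since $\chi_\delta\to1_{(0,\infty)}$, dominated convergence gives \eqref{SDE}. The argument applies to $U^k$ and $V^k$ simultaneously.
\end{proof}

\begin{Thm}\label{weak}
Assume \eqref{reg}. For every $x$, equation \eqref{SDE} has a solution, and the law $\bP_x$ of $(U,X,Y)$ is unique. For a finite stopping time $\sigma$, the conditional law of $(U_{\sigma+\cdot},X_{\sigma+\cdot}-X_\sigma,Y_{\sigma+\cdot}-Y_\sigma)$ given $\cF_\sigma$ is $\bP_{U_\sigma}$, and $U$ is a Feller process. With $\Xi=x+\un X_{\be_q}+\ov Y_{\be_q'}$ we have, for $q>0$ and $\lambda\ge0$,
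\begin{align}
\bE_x\big(e^{-\lambda U_{\be_q}};U_{\be_q}>0\big)&=\frac{\bE e^{-\lambda\ov X_{\be_q}}}{\bE e^{-\lambda\ov Y_{\be_q}}}\,\bE\big(e^{-\lambda\Xi};\Xi>0\big),\label{res1}\\
\bE_x\big(e^{\lambda U_{\be_q}};U_{\be_q}\le0\big)&=\frac{\bE e^{\lambda\un Y_{\be_q}}}{\bE e^{\lambda\un X_{\be_q}}}\,\bE\big(e^{\lambda\Xi};\Xi<0\big).\label{res2}
\end{align}
\end{Thm}

\begin{proof}
Let $U^\eps$ follow $Y$ until it exceeds $\eps$, then $X$ until it is negative, and so on, beginning with $X$ if $x>0$. Each cycle requires an oscillation of size $\eps$, so the switches do not accumulate. The error of $U^\eps$ is at most $\eps$, and Lemma \ref{limit} gives existence.

By \eqref{rep}, \eqref{rep2} and \eqref{A}, any solution $(U,X,Y)$ is a fixed measurable function of $(U_0,f,f^*,g,g^*)$. This proves uniqueness in law. The same argument in the filtration $(\cF_{\sigma+t})$ identifies the conditional law. Lemma \ref{limit} shows that $x\mapsto\bP_x$ is continuous. Since $U$ has no fixed jump times and $|U_t-x|\le\sup_{[0,t]}|f|+\sup_{[0,t]}|g|$, the Feller property follows.

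The left side of \eqref{res1} is $q\bE\int e^{-qt-\lambda U_t}dA_t$. By \eqref{inv} it equals
\[
\bE\Big(e^{-\lambda(f-\un f)(\be_q)}\,e^{\lambda\iota(\be_q)}\,e^{-qT-\lambda g(T)};T<\infty\Big),\qquad T=T^+_{\iota(\be_q)}(g).
\]
The first factor is independent of the others, and \eqref{over} gives \eqref{res1}. The second formula in \eqref{inv} gives \eqref{res2} in the same way.
\end{proof}

From now on $X$ and $Y$ are independent and spectrally negative.

\begin{Cor}\label{sticky}
If $\sigma_X>0$ and $Y$ has bounded variation, then \eqref{NYeq} has no solution. In every other case \eqref{NYeq} and \eqref{SDE} have the same solutions.
\end{Cor}

\begin{proof}
By Lemma \ref{alloc}, the pair $(U,A)$ has the same law for solutions of either equation. So it suffices to determine when the solution of \eqref{SDE} spends positive time at $0$ with positive probability. At the time $\inf\{t:B_t>c\}$ its value is
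\[
\big(g(c)-\ov g(c)\big)+\big(r+f(T_r^-(f))\big),\qquad r=x+\ov g(c),
\]
a sum of two non-positive terms. Almost surely $r\ne0$ for almost every $c$. The first term vanishes on a set of $c$ of positive measure exactly when $Y$ has bounded variation, and it then also does so on $\{r>0\}$. The second term is non-zero for $r<0$. For $r>0$ it vanishes with positive probability exactly when $\sigma_X>0$. Independence of $f$ and $g$ completes the proof.
\end{proof}

\section{Exit problem and approximation problem}

For $q\ge0$ and $y<0$, put $W_U^{(q)}(x,y)=W_Y^{(q)}(x-y)$ if $x\le0$, and
\begin{align}
W_U^{(q)}(x,y)={}&W_Y^{(q)}(-y)\Big(1+q\int_0^xW_X^{(q)}(z)dz\Big)+\frac{\sigma_X^2}{2}W_X^{(q)}(x)W_Y^{(q)\prime}(-y)\notag\\
&+\int\big(W_Y^{(q)}(-y)-W_Y^{(q)}(u-y)\big)W_X^{(q)}(x-v)\,\widetilde\Pi_X(du\,dv)\label{WU}
\end{align}
if $x>0$. The integral is finite because the first factor of the integrand is $O(|u|\wedge1)$.

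\begin{Thm}\label{exit}
For $b<0<a$, $x\in[b,a]$ and $q\ge0$, the solution of \eqref{SDE} satisfies \eqref{ratio}.
\end{Thm}

\begin{proof}
We may assume $q>0$, since the case $q=0$ follows by letting $q\downarrow0$. Write $W=W_X^{(q)}$, $F(u)=W_Y^{(q)}(u-b)$ and $H(x)=W_U^{(q)}(x,b)$. Apply \eqref{two2} to the constant $F(0)$ and \eqref{two3} to $F(0)-F$. In the notation of those formulas, with $Z=X$, we get
\begin{equation}\label{harm}
\bE\big(e^{-q\tau}F(x+X_\tau);\tau<\sigma\big)=H(x)-\frac{W(x)}{W(a)}H(a),\qquad 0<x<a .
\end{equation}
The Gaussian terms cancel on the right side.

Start the process $U^\eps$ from the proof of Theorem \ref{weak} at $0$, and let $p_\eps$ be the left side of \eqref{ratio} for it. By \eqref{two1} for $Y$, the corresponding quantity from a point $u\le\eps$ at which $Y$ is in use equals $p_\eps F(u)/F(0)$. Following $X$ from the level $\eps$, we find
\[
\frac{p_\eps F(\eps)}{F(0)}=\frac{W(\eps)}{W(a)}+\frac{p_\eps}{F(0)}\Big(H(\eps)-\frac{W(\eps)}{W(a)}H(a)\Big),
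\]
that is, $F(0)/p_\eps=H(a)+W(a)(F(\eps)-H(\eps))/W(\eps)$. As $\eps\downarrow0$, both $(F(\eps)-F(0))/W(\eps)$ and $(H(\eps)-F(0))/W(\eps)$ tend to $\sigma_X^2W_Y^{(q)\prime}(-b)/2$. For the latter we use $W(\eps-v)\le W(\eps)1_{\{v\le\eps\}}$ in \eqref{WU}. Hence $p_\eps\to H(0)/H(a)$.

By Lemma \ref{limit}, $U^\eps\to U$ in law. The functional $e^{-q\tau_a^+}1_{\{\un U(\tau_a^+)\ge b\}}$ is almost surely continuous at $U$ if $a$ avoids a countable set and $b$ avoids a countable set depending on $a$. This proves \eqref{ratio} for $x=0$ and such $a,b$. Both sides are left-continuous in $b$ and right-continuous in $a$, so the restriction can be dropped. The other starting points follow from the strong Markov property, \eqref{two1} and \eqref{harm}.
\end{proof}

\begin{Thm}\label{approx}
Let $(X^k,Y^k)$ be pairs of independent spectrally negative L\'evy processes converging in law to $(X,Y)$, and let $x_k\to x$. Then the corresponding solutions of \eqref{SDE} converge in law, jointly with their driving processes.
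\end{Thm}

\begin{proof}
Apply Lemma \ref{limit} with zero errors, and then Theorem \ref{weak}.
\end{proof}

\begin{Rem}
Suppose that $X$ has unbounded variation and $\sigma_X=0$. By \cite[Theorem 8.1]{NY}, the process built there from excursions is the limit of the solutions obtained by truncating small jumps. By Theorem \ref{approx} and Corollary \ref{sticky}, it is therefore the unique weak solution of \eqref{NYeq}.
\end{Rem}

\section{Criterion for strong solutions}

For $0<t\le1$ define the length scales
\[
\xi(t)=\frac1{\Phi_X(1/t)},\qquad \eta(t)=\frac1{\Phi_Y(1/t)},\qquad \zeta(t)=\xi(t)\vee\eta(t).
\]
They are continuous, strictly increasing, and tend to $0$ with $t$. The function $t/\xi(t)$ is non-decreasing. Put $t_0=1$, and let $t_{n+1}$ be the largest $t\le t_n/2$ such that
\begin{equation}\label{rec}
\frac{t}{\xi(t)}\le\frac12\,\frac{t_n}{\xi(t_n)}\qquad\text{or}\qquad \zeta(t)\le\xi(t_n)\wedge\eta(t_n).
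\end{equation}
We write $\xi_n,\eta_n,\zeta_n$ for the values at $t_n$. Let $Q=X-Y$, $S=\ov Q_{\be_1}$ and $I=-\un Q_{\be_1}$, let $I'$ be an independent copy of $I$, and put
\begin{equation}\label{mu}
\mu(\lambda)=\frac{\bE e^{-\lambda S}}{\bE e^{-\lambda I}}\;\bE e^{-\lambda|I-I'|}.
\end{equation}

\begin{Thm}\label{main}
Let $X$ and $Y$ be independent spectrally negative L\'evy processes and let $x\in\bR$. The following are equivalent.
\begin{enumerate}
\item[(i)] Equation \eqref{SDE} has a strong solution.
\item[(ii)] Pathwise uniqueness holds for \eqref{SDE}.
\item[(iii)] Either $X$ has bounded variation, or
\begin{equation}\label{series}
\sum_{n=0}^\infty\frac{W_X(\xi_n\wedge\eta_n)}{t_n}\;\mu\Big(\frac1{\xi_n\vee\eta_n}\Big)=\infty .
\end{equation}
\end{enumerate}
\end{Thm}

Weak existence and pathwise uniqueness imply strong existence, by the Yamada--Watanabe theorem in the form of \cite{Ku}. Conversely, if one solution is a function of $(X,Y)$, then uniqueness of the joint law makes every solution the same function. Thus (i) and (ii) are equivalent.

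Suppose that $X$ has bounded variation. Then $f>0$ on some interval $(0,\delta)$, so \eqref{A} shows that a solution starting from $0$ initially follows $X$. It must continue to do so until it returns to $(-\infty,0]$, and then follow $Y$ until it is at $0$. These cycles have independent, identically distributed, positive lengths, so they determine the solution for all time. Hence (ii) holds.

In the rest of this section and in Sections 6--8 we assume that $X$ has unbounded variation. The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the laws of $X$ and $Y$. Let $\kappa$ be the function $\kappa_1$ of \eqref{down} for $X$, and put
\begin{equation}\label{w}
w(r)=\bP(-\un X_{\be_1}\le r)=\bE\int_0^{T_r^-(X)}e^{-t}dt=\frac{W_X^{(1)}(r)}{\Phi_X(1)}-\int_0^rW_X^{(1)}(z)dz .
\end{equation}
The function $w$ is continuous and subadditive, $w(0)=0$, and $w(r)\asymp1/\kappa(1/r)$. Also $w\asymp W_X$ on $(0,\zeta_0]$. We set
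\[
\omega_n=w(\xi_n\wedge\eta_n),\qquad N_n=\frac{\mu(1/\zeta_n)}{t_n},\qquad h(r)=\sum_{n\ge0}\frac{\omega_n}{t_n}1_{\{|r|\le\zeta_n\}} .
\]
Then \eqref{series} says that $\sum\omega_nN_n=\infty$.

Let $Q'$ be an independent copy of $Q$. Since $Q$ has unbounded variation, the pair $(Q,-Q')$ satisfies \eqref{reg}. Let $D$ be the solution of \eqref{SDE} for this pair. We call $\rho=|D|$, with $D_0=0$, the \emph{distance process}.

\begin{Lem}\label{dist}
We have $\bE e^{-\lambda\rho(\be_1)}=\mu(\lambda)$. If \eqref{series} holds, then almost surely $\int_0^\delta h(\rho(c))dc=\infty$ for all $\delta>0$.
\end{Lem}

\begin{proof}
Define $\mu_q$ by \eqref{mu}, with $\be_q$ in place of $\be_1$ in $S,I,I'$. Adding \eqref{res1} and \eqref{res2} gives
\[
\bE_xe^{-\lambda|D(\be_q)|}=\frac{\bE e^{-\lambda S}}{\bE e^{-\lambda I}}\,\bE e^{-\lambda|x+I'-I|},
\]
and Fourier inversion gives
\begin{equation}\label{four}
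\lambda\,\bE e^{-\lambda|x+I'-I|}=\frac1\pi\int_\bR\cos(\theta x)\,|\bE e^{i\theta I}|^2\frac{\lambda^2}{\lambda^2+\theta^2}\,d\theta .
\end{equation}
So $\bE_xe^{-\lambda|D(\be_q)|}$ is largest at $x=0$, where it equals $\mu_q(\lambda)$.

The function $1/\bE e^{-\lambda S}$ is a multiple of a ladder exponent and hence concave. Thus $\lambda\bE e^{-\lambda S}$ is non-decreasing, and by \eqref{four} so is $\lambda^2\mu_q(\lambda)$. Consequently
\[
\mu_q(\lambda)\le\bP(\rho(\be_q)\le5/\lambda)+e^{-5/2}\mu_q(\lambda/2)\le\bP(\rho(\be_q)\le5/\lambda)+\tfrac12\mu_q(\lambda),
\]
and $\mu_q(\lambda)\le25\mu_q(5\lambda)\le50\,\bP(\rho(\be_q)\le1/\lambda)$.

Let $R_q$ be the resolvent of $D$ and let $h_k$ be the $k$th partial sum of $h$. The above bounds yield
\[
\sup_xR_qh_k(x)\le\frac eq\sum_{n\le k}\frac{\omega_n}{t_n}\mu_q(1/\zeta_n)\le50e\,R_qh_k(0).
\]
Assume \eqref{series}. Then $R_1h_k(0)\to\infty$. For $q\ge1$ the resolvent equation gives $R_1h_k(0)\le q\sup R_qh_k$, so $R_qh_k(0)\to\infty$ as well. By the Markov property,
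\[
\bE\Big(\int_0^{\be_q}h_k(\rho(c))dc\Big)^2=2R_q(h_kR_qh_k)(0)\le100e\,(R_qh_k(0))^2 .
\]
The Paley--Zygmund inequality shows that $\int_0^{\be_q}h(\rho(c))dc=\infty$ with probability at least $1/(400e)$. Letting $q\to\infty$, we see that the event in the statement has positive probability. By \eqref{rep} and \eqref{A} it belongs to the germ $\sigma$-field of the L\'evy process $(f,g)$ representing $D$. Blumenthal's law finishes the proof.
\end{proof}

\section{Some estimates related to passage times}

\begin{Lem}\label{basic}
For $0<s\le t\le1$ and $r>0$ we have
\begin{gather}
\frac st\le\frac{\xi(s)}{\xi(t)}\lesssim\Big(\frac st\Big)^{1/2},\qquad \bP\Big(\sup_{[0,t]}|X|>r\Big)\lesssim\frac{\xi(t)}{r\wedge1},\label{sc}\\
w(\xi(t))\asymp\frac t{\xi(t)},\qquad \bE\big(T_r^-(X)\wedge t\big)\asymp t\Big(1\wedge\frac{w(r)}{w(\xi(t))}\Big).\label{surv}
\end{gather}
The bounds \eqref{sc} also hold for $Y$ and $\eta$.
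\end{Lem}

\begin{proof}
The first inequality is the concavity of $\Phi_X$. For $\lambda\ge\Phi_X(1)$ we have $\Psi_X(\lambda)=1+(\lambda-\Phi_X(1))\kappa(\lambda)\asymp\lambda\kappa(\lambda)$. Since $\kappa(\lambda)/\lambda$ is non-increasing, this gives the second inequality. It also gives $w(\xi(t))\asymp t/\xi(t)$.

Put $p=1/t$. By \eqref{up}, $\bP(\ov X_t>r)\le e^{1-r/\xi(t)}$. By \eqref{down}, $\bE(1-e^{\lambda\un X(\be_p)})\le\lambda\xi(t)$ for $\lambda\ge\Phi_X(1)$. Taking $\lambda=\Phi_X(1)\vee r^{-1}$ completes \eqref{sc}. These arguments did not use unbounded variation, so they apply to $Y$.

Finally, $\bE(T_r^-\wedge t)\asymp t\,\bP(-\un X_{\be_p}\le r)$ and $\kappa_p(0)=\xi(t)/t$. For $r\le\xi(t)/2$, convexity gives $\Psi_X(1/r)\ge2p$, so that $\kappa_p(1/r)\asymp r\Psi_X(1/r)\asymp\kappa(1/r)$. Now \eqref{down} proves \eqref{surv} for such $r$. Monotonicity covers larger $r$.
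\end{proof}

For $x,r>0$ and $s\ge0$ let $\tau=\inf\{t:x+X_t\le0\}$ and $\sigma=\inf\{t\ge s:x+X_t\le r\}$. Put
\[
\pi(x,r,s)=\bE(e^{-\sigma};\sigma<\tau),\qquad
\beta(r,s)=\frac1{w(r\wedge\xi(s))}\Big(1\wedge\frac r{\xi(s)}\Big)^{1/2},
\]
the latter for $0<s\le1$. Note that $\pi$ is non-increasing in $s$.

\begin{Lem}\label{hit}
For $0<s\le1$ we have $\pi(x,r,s)\lesssim w(x)\beta(r,s)$. If $x\ge\xi(s)$, the same bound holds for $\pi(x,r,0)$.
\end{Lem}

\begin{proof}
Put $\Phi=\Phi_X(1)$ and $\widehat W(x)=e^{-\Phi x}W_X^{(1)}(x)$. By \eqref{w}, $w'(x)=e^{\Phi x}\widehat W'(x)/\Phi$. Log-concavity and subadditivity give $\widehat W'(x)\le2\widehat W'(z)$ for $z\in[x/2,x]$. Integrating over $z\in[x-(x\wedge1)/2,x]$, we obtain
\begin{equation}\label{der}
w'(x)\lesssim w(x)/(x\wedge1).
\end{equation}
For $x>r$, the strong Markov property at $\sigma$ gives
\[
\pi(x,r,0)\,w(r)\le\bP(x-r\le-\un X_{\be_1}\le x+r)=w(x+r)-w(x-r).
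\]
Hence
\begin{equation}\label{pi0}
\pi(x,r,0)\lesssim\frac{w(x+r)}{w(r)}\Big(1\wedge\frac r{x\wedge1}\Big)
\end{equation}
for all $x>0$, the case $x\le2r$ being trivial. This settles the case $r<\xi(s)\le x$. If $x,r\ge\xi(s)$, there is nothing to prove. If $x<\xi(s)\le r$, use $\pi(x,r,s)\le\bP(\tau>s)$ and \eqref{surv}.

Let $x,r<\xi:=\xi(s)$ and $\be=\be_{1/s}$. By monotonicity in $s$,
\[
\pi(x,r,s)\lesssim\bE\big(\pi(x+X_\be,r,0);\be<\tau\big).
\]
The event $\{\be<\tau\}$ has probability $\lesssim w(x)/w(\xi)$. On it, $x+X_\be$ lies in $[\xi E,\xi(1+E)]$, where $E=(X_\be-\un X_\be)/\xi$ is a standard exponential variable independent of the event. By \eqref{pi0} and subadditivity, the integrand is
\[
\lesssim\frac{w(\xi)}{w(r)}\Big(\frac r\xi\Big)^{1/2}(1+E)(1+E^{-1/2}).
\]
Taking expectations completes the proof.
\end{proof}

The next lemma records what we need from \eqref{rec}. Put $v_n=t_n/\xi_n$, so that $v_n\asymp w(\xi_n)$.

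\begin{Lem}\label{seq}
\textup{(i)} We have $v_{n+1}\ge v_n/2$. If $\eta_n\le\xi_n$, then $\eta_n\le2\xi_{n+1}$. If $\xi_n<\eta_n$, then $\xi_n\le2\eta_{n+1}$.

\textup{(ii)} For $r>0$,
\[
\sum_{n:\ \xi_n<r\le\eta_n}w(\xi_n)\lesssim w(r),\qquad \sum_{n:\ \eta_n<r\le\xi_n}\frac1{w(\xi_n)}\lesssim\frac1{w(r)} .
\]
\end{Lem}

\begin{proof}
If $t_{n+1}=t_n/2$, then (i) follows from \eqref{sc}. Otherwise both conditions in \eqref{rec} fail just above $t_{n+1}$. By continuity, $v_{n+1}\ge v_n/2$ and $\zeta_{n+1}\ge\xi_n\wedge\eta_n$. Since $\xi$ and $\eta$ are strictly increasing, (i) follows.

Each sum in (ii) runs over an interval of integers. If $n$ and $n+1$ both belong to it, then $\zeta_{n+1}\ge r>\xi_n\wedge\eta_n$, so \eqref{rec} forces $v_{n+1}\le v_n/2$. Each sum is therefore dominated by a geometric series.
\end{proof}

\section{Pathwise uniqueness when the series diverges}

The following bound holds whether or not the series diverges.

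\begin{Thm}\label{apriori}
Any two solutions $U,V$ of \eqref{SDE} with the same filtration and the same driving processes satisfy
\[
\bE\int_0^\infty e^{-t}h(U_t-V_t)1_{\{V_t\le0<U_t\}}dt\lesssim1 .
\]
\end{Thm}

\begin{proof}
We first study one sojourn of $U$ in $(0,\infty)$. Let $U_0=x>0$, $V_0=-y$ and $\tau=\inf\{t:U_t\le0\}$. Use \eqref{rep} and \eqref{rep2} for $V$, so that $B_t=\int_0^t1_{\{V_s\le0\}}ds$ and
\begin{equation}\label{pair}
V_t=-y+f(A_t)+g(B_t),\qquad U_t=x+X_t=x+f(A_t)+f^*(B_t)\qquad(t\le\tau).
\end{equation}
By Theorem \ref{weak}, the pair stopped at $\tau$ is strong Markov and its law depends only on $(x,y)$. Put
\[
G_n(x,y)=\frac{\omega_n}{t_n}\,\bE\int_0^\tau e^{-t}1_{\{V_t\le0,\ U_t-V_t\le\zeta_n\}}dt,\qquad \theta_n=\frac{\omega_n}{w(\xi_n)}\le1 .
\]
Our aim is the bound $\sum_nG_n(x,y)\lesssim w(x)$.

\medskip\noindent
\textbf{Step 1.} We show that
\begin{equation}\label{G1}
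G_n(x,y)\lesssim\omega_n,\qquad G_n(x,y)\lesssim\theta_nw(x).
\end{equation}
Suppose $\eta_n\le5\xi_n$. From any point of $(0,\zeta_n]$, the expected discounted time that $U$ spends there before $\tau$ is at most
\[
\bP(-\un X_{\be_1}\le\zeta_n)\,\bP(X_{\be_1}-\un X_{\be_1}\le\zeta_n)\lesssim w(\zeta_n)\zeta_n\lesssim t_n .
\]
Suppose $\eta_n>5\xi_n$. By \eqref{pair}, the integral in $G_n$ is at most the time that $x+y+f^*-g$ spends in $[0,\eta_n]$ before becoming negative. By \eqref{up}, within time $4t_n$ the process $g$ rises by $3\eta_n$ with probability at least $e^{-3}-e^{-4}$, while $f^*$ rises by at most $5\xi_n$ with probability at least $1-e^{-1}$. So from any point of $[0,\eta_n]$ the process $x+y+f^*-g$ becomes negative within time $4t_n$ with probability bounded below. The expected time is again $\lesssim t_n$.

This proves the first bound. Applying it at time $t_n$, we get $G_n\lesssim(\omega_n/t_n)\bE(\tau\wedge t_n)$, and \eqref{surv} gives the second.

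\medskip\noindent
\textbf{Step 2.} In this step and the next, let $y\ge0$. Let $s$ be the least $t\in(0,1]$ with $x\le\xi(t)$ and $y\le\eta(t)$, or $s=1$ if there is none. In either case $x\ge\xi(s)$ or $y\ge\eta(s)$. We show that
\begin{equation}\label{G2}
\sum_{n:\ t_n<s}G_n(x,y)\lesssim w(x).
\end{equation}
The integrand in $G_n$ vanishes unless $U_t\le\zeta_n$. If $x\ge\xi(s)$, then \eqref{G1} and Lemma \ref{hit} give
\begin{equation}\label{G3}
G_n(x,y)\lesssim w(x)\,w(\xi_n)\,\beta(\zeta_n,s).
\end{equation}
The same bound holds if $y\ge\eta(s)$ and $\zeta_n<y/2$. Indeed, the integrand then also vanishes before $T=T^+_{y/2}(Y)$, which is independent of $X$. Hence $G_n\lesssim\omega_nw(x)\,\bE\beta(\zeta_n,T\wedge s)$. For $0<\delta\le1$, we have $\beta(r,\delta s)\lesssim\delta^{-3/2}\beta(r,s)$ by \eqref{sc} and subadditivity. By \eqref{up} and \eqref{sc} we also have $\bP(T\le\delta s)\le\exp(1-c\delta^{-1/2})$ for a constant $c>0$. This yields \eqref{G3}.

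For $t_n<s$, the factor $w(\xi_n)\beta(\zeta_n,s)$ is at most $(\zeta_n/\xi(s))^{1/2}$ if $\zeta_n<\xi(s)$. Otherwise $\xi_n<\xi(s)\le\eta_n$, and it equals $w(\xi_n)/w(\xi(s))$. The sum of these factors is bounded, by \eqref{sc} and Lemma \ref{seq} (ii).

The indices in \eqref{G2} not covered by \eqref{G3} satisfy $\eta_n<y\le2\zeta_n$. Only boundedly many of them have $\eta_n\ge y/2$. The others satisfy $\eta_n<y/2\le\xi_n$, and then $\theta_n\le w(y/2)/w(\xi_n)$. Now \eqref{G1} and Lemma \ref{seq} (ii) finish the proof of \eqref{G2}.

\medskip\noindent
\textbf{Step 3.} Suppose $\sum_{t_n\ge s}\theta_n>1$. Then $s<1$, so $x\le\xi(s)$ and $y\le\eta(s)$. Choose $t^*$ among the $t_n$ so that the set $J=\{n:s\le t_n\le t^*\}$ satisfies $1<\sum_J\theta_n\le2$. Put
\[
\gamma(c)=\inf\{t:B_t>c\},\qquad \phi(c)=e^{-\gamma(c)}w(U_{\gamma(c)})1_{\{\gamma(c)<\tau\}} .
\]
We show that there is $\delta_0>0$, depending only on the laws of $X$ and $Y$, such that
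\begin{equation}\label{loss}
\bE\phi(3t^*)\le(1-\delta_0)w(x).
\end{equation}
By \eqref{w} and the strong Markov property,
\begin{equation}\label{dynkin}
w(x)-\bE\phi(c)=\bE\int_0^{\tau\wedge\gamma(c)}e^{-t}dt .
\end{equation}
In particular $\bE\phi(c)$ is non-increasing. We may assume $\bE\phi(3t^*)\ge\frac{49}{50}w(x)$.

Let $(L^{-1},H)$ be the descending ladder process of $f$, normalized so that $\bE\exp(-L^{-1}_l-\lambda H_l)=e^{-l\kappa(\lambda)}$. For $n\in J$ put $l_n=1/(4\kappa(1/\eta_n))\asymp w(\eta_n)$ and
\[
\Omega_n=\{T^+_{2\eta_n}(g)\le3t_n,\ H_{l_n}\le\eta_n,\ L^{-1}_{l_n}\le1\}.
\]
By \eqref{up} and Markov's inequality, $\bP(\Omega_n)\ge(e^{-2}-e^{-3})/2>1/25$.

By \eqref{inv} we have $f(A_{\gamma(c)})\le0$ whenever $\gamma(c)<\infty$. Also $\gamma(c)\ge c$. Hence
\[
\phi(c)\le\phi^*(c):=e^{-c}w(x+f^*(c))1_{\{x+f^*>0\text{ on }[0,c]\}} .
\]
The variable $\phi^*(c)$ is independent of $\Omega_n$ and has mean at most $w(x)$. Therefore
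\[
\bE(\phi(3t_n);\Omega_n)\ge\tfrac{49}{50}w(x)-\tfrac{24}{25}w(x)=\tfrac1{50}w(x).
\]
Moreover $\bE\phi^*(3t_n)^2\lesssim w(x)w(\xi_n)$. Indeed, on $\{x+f^*(3t_n)\le\xi_n\}$ we have $\phi^*(3t_n)\le w(\xi_n)$. Elsewhere $\phi^*(3t_n)$ vanishes unless $x+f^*$ reaches $\xi_n$ before becoming negative, which has probability $W_X(x)/W_X(\xi_n)\lesssim w(x)/w(\xi_n)$. Its subsequent rise in time $3t_n$ has second moment $\lesssim\xi_n^2$ by \eqref{up}, and $w$ is subadditive. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{alive}
\bP(\gamma(3t_n)<\tau,\ \Omega_n)\gtrsim w(x)/v_n .
\end{equation}

By \eqref{inv}, an excursion of $f-\un f$ at local time $l$ is traversed without interruption from the time $c_l+L^{-1}_{l-}$, where $c_l=T^+_{y+H_{l-}}(g)$, and $B$ equals $c_l$ meanwhile. Let
\[
E_l=\{c_l\le3t^*,\ c_l+L^{-1}_{l-}<\tau\}.
\]
These events decrease with $l$, and $E_l$ is determined by $g$, $f^*$ and the path of $f$ up to $L^{-1}_{l-}$. During the excursion $U$ stays above its value at the start. So on $E_l$ the whole excursion is traversed before $\tau\wedge\gamma(3t^*)$. The subordinator $L^{-1}$ has no drift, since $f$ spends no time at its infimum. The compensation formula, applied conditionally on $(g,f^*)$, therefore gives
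\[
\bE\int_0^{\tau\wedge\gamma(3t^*)}e^{-t}dt\ge e^{-3}\kappa(0)\int_0^\infty\bE\big(e^{-L^{-1}_{l-}};E_l\big)dl .
\]
Since $y\le\eta_n$, the event in \eqref{alive} is almost surely contained in $E_{l_n}\cap\{L^{-1}_{l_n}\le1\}$. Thus the right side is
\[
\gtrsim w(x)\int_0^\infty\max_{n\in J}\frac{1_{\{l\le l_n\}}}{v_n}\,dl .
\]

It remains to bound this integral below. Note that $l_n/v_n\gtrsim\theta_n$. There is a constant $\theta_*>0$ such that $\theta_n\le\theta_*$ implies $v_{n+1}\le v_n/2$, because the second condition in \eqref{rec} gives $v_{n+1}\lesssim\omega_n\lesssim\theta_nv_n$. If $\theta_n>\theta_*$ for some $n\in J$, that single index gives the required bound. Otherwise the maximum is at least half of the sum over $J$, and the integral is $\gtrsim\sum_J\theta_n>1$. By \eqref{dynkin}, this proves \eqref{loss}.

\medskip\noindent
\textbf{Step 4.} Fix $k$, and let $K$ be the supremum of $\sum_{n\le k}G_n(x,y)/w(x)$ over $x>0$ and $y\in\bR$. It is finite by \eqref{w}. It suffices to take $y\ge0$, since we may wait until $V\le0$ and $e^{-t}w(U_t)1_{\{t<\tau\}}$ is a supermartingale.

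If $\sum_{t_n\ge s}\theta_n\le1$, then Steps 1 and 2 give $\sum_nG_n\lesssim w(x)$. Otherwise split the integrals at $\gamma(3t^*)$. Before that time, the indices with $t_n\le t^*$ contribute $\lesssim w(x)$ by Steps 1 and 2. The other indices contribute at most
\[
\sum_{t_n>t^*}\frac{\omega_n}{t_n}\,\bE(\tau\wedge3t^*)\lesssim\sum_{t_n>t^*}\frac{\xi(t^*)}{\xi_n}\,w(x)\lesssim w(x),
\]
by Lemma \ref{basic}. After that time the contribution is at most $K\bE\phi(3t^*)$. Hence $K\le C+(1-\delta_0)K$ with $C$ independent of $k$, and $\sum_nG_n(x,y)\lesssim w(x)$.

Finally take arbitrary solutions $U,V$ and $\eps>0$. Put $\tau_0=0$. Let $\sigma_j$ be the first time from $\tau_{j-1}$ on at which $U\ge\eps$, and let $\tau_j$ be the next time at which $U\le0$. By the bound just proved and \eqref{w},
\[
\bE\int_{\sigma_j}^{\tau_j}e^{-t}h(U_t-V_t)1_{\{V_t\le0\}}dt\lesssim\bE\big(e^{-\sigma_j}w(U_{\sigma_j})\big)=\bE\int_{\sigma_j}^{\tau_j}e^{-t}dt .
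\]
These disjoint intervals cover $\{t:U_t\ge\eps\}$. Sum over $j$ and let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof that \eqref{series} implies \textup{(ii)} in Theorem \ref{main}]
Let $U,V$ be solutions with the same driving processes and the same starting point. Put
\[
C^+_t=\int_0^t1_{\{V_s\le0<U_s\}}ds,\qquad C^-_t=\int_0^t1_{\{U_s\le0<V_s\}}ds,\qquad C=C^++C^- .
\]
Since $U-V=\int(1_{\{U_->0\}}-1_{\{V_->0\}})dQ$, Lemma \ref{knight} gives $U-V=f(C^+)+g(C^-)$ with independent copies $f$ of $Q$ and $g$ of $-Q$. The measure $dC^+$ is carried by $\{U-V>0\}$, and $dC^-$ by $\{U-V<0\}$. So the pathwise argument of Lemma \ref{alloc} applies in the clock $C$. It shows that $U_t-V_t=D(C_t)$ while $C_t<C_\infty$, where $D$ is defined from $(f,g)$ by \eqref{rep} and \eqref{A} with $x=0$. In particular $\rho=|D|$ is a distance process.

Theorem \ref{apriori}, used for $(U,V)$ and $(V,U)$, gives $\int_0^{C_t}h(\rho(c))dc<\infty$ almost surely for every $t$. By Lemma \ref{dist}, $C$ vanishes identically. Hence $U=V$.
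\end{proof}

\section{Non-uniqueness when the series converges}

We construct pairs of approximate solutions whose distance is a time change of $\rho$, and show that they do not merge in the limit. We first give a way to count the approaches of $\rho$ to zero.

\begin{Lem}\label{count}
Let $c_1\le c_2\le\cdots\le\infty$ be random times with $\rho(c_j)\le2\zeta_n$ whenever $c_j<\infty$. Then
\[
\bE\sum_{j:\ c_j<\infty}e^{-c_j}\big((c_{j+1}-c_j)\wedge t_n\big)\lesssim t_nN_n .
\]
\end{Lem}

\begin{proof}
Put $s_1=0$ and $s_{i+1}=\inf\{c\ge s_i+t_n:\rho(c)\le2\zeta_n\}$. Every finite $c_j$ lies in some $[s_i,s_i+t_n)$, so the sum is at most $2t_n\sum_ie^{-s_i}$. By \eqref{rep} and \eqref{sc} there is a constant $\delta\in(0,1)$ such that, given the past at $s_i$, we have $\rho\le3\zeta_n$ on $[s_i,s_i+\delta t_n]$ with probability at least $1/2$. Hence
\[
t_n\,\bE\sum_ie^{-s_i}\lesssim\bE\int_0^\infty e^{-c-\rho(c)/\zeta_n}dc=\mu(1/\zeta_n)=t_nN_n .\qedhere
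\]
\end{proof}

\begin{proof}[Proof that \textup{(ii)} in Theorem \ref{main} fails when \eqref{series} fails]
Assume $\sum\omega_nN_n<\infty$.

\medskip\noindent
\textbf{Step 1.} We construct the approximations. Realize $D$, with $D_0=0$, together with the four independent L\'evy processes that make up $Q$ and $Q'$; this is possible by Lemma \ref{limit}. Let $(X^1,Y^1)$ follow the two components of $Q$ when $D_->0$, and those of $Q'$ otherwise. Then $(X^1,Y^1)$ is a L\'evy process in this filtration, with the law of $(X,Y)$, and
\[
dD=\big(1_{\{D_->0\}}-1_{\{D_-\le0\}}\big)\,d(X^1-Y^1).
\]
By the Meyer--Tanaka formula, $\rho=X^1-Y^1+2K$ with $K$ non-decreasing. Let $(X^2,Y^2)$ be an independent copy of $(X,Y)$.

Fix $k$ and put $\eps=\eta_k$. We run the systems $(D,X^1,Y^1)$ and $(X^2,Y^2)$ in turn, each resuming where it was stopped. They move two particles $U,V$ started at $x$. Write $M=U\vee V$ and $m=U\wedge V$. There are three kinds of phases.
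\begin{itemize}
\item In an \emph{upper phase} both particles follow $X^2$ until $m\le0$. A lower phase follows if $M<0$, and a ranked phase otherwise.
\item In a \emph{lower phase} both follow $Y^2$ until $M=0$. A ranked phase follows.
\item In a \emph{ranked phase}, $U$ follows $X^1$ and $V$ follows $Y^1$ when $D_->0$, and the roles are reversed when $D_-\le0$. Thus $dM=dX^1+dK$ and $dm=dY^1-dK$. The phase ends when $M\le-\eps$, in which case a lower phase follows, or when $m=\eps$, which we call a \emph{visit}. If the gap $M-m$ at a visit exceeds $\zeta_k$, an upper phase follows. Otherwise both particles are shifted down by $\eps$, which we call a \emph{kick}, and a new ranked phase begins.
\end{itemize}
The first phase is upper, ranked or lower according as $x>0$, $x=0$ or $x<0$. Each ranked phase starts with $m\le0\le M$ and needs an oscillation of size $\eps$ of $X^1+K$ or $Y^1-K$, so the phases do not accumulate.

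Let $C_t$ be the time spent in ranked phases up to $t$. Then $U_t-V_t=D(C_t)$. By the strong Markov property, $(X,Y)_t=(X^1,Y^1)(C_t)+(X^2,Y^2)(t-C_t)$ is a L\'evy process with the required law, in the filtration $(\cF_t)$ generated by the pieces used so far. Let $J_t$ be the total size of the kicks up to $t$. Then $U+J$ and $V+J$ are of the form \eqref{rep}, with errors at most $\eps+J_T$.

\medskip\noindent
\textbf{Step 2.} We show that the kicks are negligible. Between two kicks $Y^1$ must rise by $\eps=\eta_k$ over some interval. By \eqref{sc}, with conditional probability at least $1/2$ this takes $C$-time at least a constant multiple of $t_k$. Lemma \ref{count} gives $\bE J_T\lesssim e^T\eta_kN_k$. Now $\eta_k\lesssim w(\eta_k)$ by subadditivity, and $\eta_k\lesssim\sqrt{t_k}\lesssim w(\xi_k)$ by Lemma \ref{basic}. Hence
\begin{equation}\label{kick}
\bE J_T\lesssim e^T\omega_kN_k\longrightarrow0\qquad(k\to\infty).
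\end{equation}

\medskip\noindent
\textbf{Step 3.} For $n<k$, say that a visit has \emph{type $n$} if it starts an upper phase and its gap lies in $(\xi_{n+1},\xi_n]$. Let $P_n$ be the expectation of $\int e^{-t}dt$ over the upper phases started by such visits. We show that there is $n_0$, independent of $k$, such that
\begin{equation}\label{Pn}
P_n\lesssim\omega_nN_n+\omega_{n+1}N_{n+1},\qquad n_0\le n<k .
\end{equation}

(a) Suppose $\eta_n\le\xi_n$. Let $\sigma_j$ be the visits of type $n$, and put $c_j=C_{\sigma_j}$, with $c_j=\infty$ if there is no $j$th visit. By \eqref{w},
\[
P_n\le w(\eps)\,\bE\sum_je^{-c_j}.
\]
Consider one such visit, with gap $r$. By Lemma \ref{seq} (i), $r>\eta_n/2$ and $w(r/2)\gtrsim w(\xi_n)$. Let $u$ be the total fall during the upper phase, with $u=\infty$ if it never ends, and put $u'=u\wedge(r+\eps)$. If ranked motion resumes, it does so with $m=\eps-u'$ and $M=r+\eps-u'$.

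Measure the increments of $X^1$ and $Y^1$ from that moment, and consider the period until the next visit. Each lower phase ends with $M=0$, and $K$ is non-decreasing. So, while the increment of $X^1$ stays at least $-r/2$, the total lift by lower phases is at most $(u'-(r+\eps)/2)^+\le u'/2$. If also the increment of $Y^1$ stays below $u'/2$, then $m<\eps$. Thus, given $\cF_{\sigma_j}$ and $u$, the variable $c_{j+1}-c_j$ stochastically dominates the minimum of independent copies of $T^+_{u'/2}(Y)$ and $T^-_{r/2}(X)$.

For independent times $T,T'$, Chebyshev's integral inequality gives $t\,\bE(T\wedge T'\wedge t)\ge\bE(T\wedge t)\,\bE(T'\wedge t)$. Since $u'\ge u\wedge(\eta_n/2)$, it follows from \eqref{up} and \eqref{surv} that
\[
\bE\big((c_{j+1}-c_j)\wedge t_n\mid\cF_{\sigma_j}\big)\gtrsim t_n\,\bE\big(1-e^{-u/\eta_n}\big).
\]
Put $\lambda=1/\eta_n\le1/\eps$, and let $T$ be the length of the upper phase. By \eqref{over} for $-X$,
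\[
1-\bE e^{-T-\lambda u}=\frac{\kappa(\lambda)}{\kappa(0)}\,\bE\big(e^{\lambda\un X_{\be_1}};-\un X_{\be_1}\le\eps\big)\ge\frac{\kappa(\lambda)}{e\,\kappa(0)}\,w(\eps).
\]
On the other hand $1-\bE e^{-T}=w(\eps)$. Since $\kappa(\infty)=\infty$, we obtain $\bE(1-e^{-\lambda u})\gtrsim w(\eps)/w(\eta_n)$ for $n\ge n_0$. Here $w(\eta_n)=\omega_n$, so Lemma \ref{count} gives $P_n\lesssim\omega_nN_n$.

(b) Suppose $\xi_n<\eta_n$. Let $\sigma_1$ be the first visit of type $n$. Let $\sigma_j'$ be the first time after $\sigma_j$ at which $M\le\eps$, and let $\sigma_{j+1}$ be the first visit of type $n$ after $\sigma_j'$. Define $c_j$ as before.

An upper phase started by a visit has gap greater than $\zeta_k\ge\eps$, so $M>\eps$ during it. Hence the intervals $[\sigma_j,\sigma_j']$ contain all the phases counted in $P_n$. While $M>\eps$, the larger particle keeps its rank and follows $X$, apart from downward kicks. As $M_{\sigma_j}\le\eps+\xi_n$, we get from \eqref{w}
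\[
P_n\le w(\xi_n)\,\bE\sum_je^{-c_j}.
\]
Between $\sigma_j'$ and $\sigma_{j+1}$, after its last passage at $\eps$, the process $M$ rises by more than $\xi_{n+1}$. Kicks and complete upper phases only lower it, so $X^1$ rises by at least that amount. By \eqref{sc}, $\bE((c_{j+1}-c_j)\wedge t_{n+1}\mid\cF_{\sigma_j})\gtrsim t_{n+1}$. Lemma \ref{seq} (i) gives $\rho(c_j)\le\xi_n\le2\eta_{n+1}$ and $w(\xi_n)\lesssim\omega_{n+1}$. Lemma \ref{count} with index $n+1$ now gives $P_n\lesssim\omega_{n+1}N_{n+1}$. This proves \eqref{Pn}.

\medskip\noindent
\textbf{Step 4.} Restore the index $k$, and suppose that pathwise uniqueness holds from $x$. By \eqref{kick} and Lemma \ref{limit}, $(U^k,V^k)$ converges in law to $(U,U)$, where $U$ solves \eqref{SDE}. Hence $\sup_{t\le T}\rho(C^k_t)\to0$ in probability. Almost surely $\rho$ does not vanish on any interval, because $Q'$ is not constant on any interval. So $C^k_T\to0$ in probability for every $T$.

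Fix $n_1\ge n_0$. The particle $U^k$ is negative in lower phases. The expected discounted time in ranked phases tends to $0$. So does that in upper phases with gap greater than $\xi_{n_1}$, since $U^k-V^k\to0$. An initial upper phase contributes $w(x\vee0)$. Every other upper phase is started by a visit of type $n$ with $n_1\le n<k$. By \eqref{Pn},
\[
\bP_x(U_{\be_1}>0)\le\liminf_{k\to\infty}\bP(U^k_{\be_1}>0)\le w(x\vee0)+C'\sum_{n\ge n_1}\omega_nN_n
\]
for a constant $C'$. Letting $n_1\to\infty$ gives $\bP_x(U_{\be_1}>0)\le w(x\vee0)$. But \eqref{res1} gives
\[
\bP_x(U_{\be_1}>0)=\bP\big(-\un X_{\be_1}<x+\ov Y_{\be_1'}\big)>w(x\vee0),
\]
because $-\un X_{\be_1}$ and $\ov Y_{\be_1'}$ are independent, positive and unbounded. This contradiction completes the proof of Theorem \ref{main}.
\end{proof}

\section{Examples}

Put $\varphi_+(\lambda)=\bE e^{-\lambda S}$ and $\varphi_-(\lambda)=\bE e^{-\lambda I}$. The law of $I$ is a multiple of a renewal measure, so $\bP(|I-I'|\le r)\le2\bP(I\le r)$. Together with \eqref{four}, this gives
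\begin{equation}\label{mub}
\frac{\varphi_+(\lambda)}{\lambda\varphi_-(\lambda)}\lesssim\mu(\lambda)\le2\varphi_+(\lambda),\qquad\lambda\ge1/\zeta_0 .
\end{equation}
If $\xi\lesssim\eta$, then $\omega_n\asymp t_n/\xi_n$, and so
\begin{equation}\label{easy}
\omega_nN_n\gtrsim\varphi_+(1/\zeta_n)/\varphi_-(1/\zeta_n).
\end{equation}

\begin{Cor}\label{cg}
The solution of \eqref{SDE} is strong if $\sigma_Y>0$, or if $Y$ has the law of $(X_t+\alpha t)_{t\ge0}$ for some $\alpha\ge0$. If $\sigma_X>0$, it is strong if and only if \eqref{gauss} holds.
\end{Cor}

\begin{proof}
We may assume that $X$ has unbounded variation. If $Y$ has the law of $(X_t+\alpha t)$, then $\xi\le\eta$, and $Q$ is a symmetric process with added drift $-\alpha$. Thus $\varphi_+\ge\varphi_-$ and \eqref{easy} applies.

If $Q$ has a Gaussian component, both of its ladder height processes have positive drift. Then $\varphi_\pm(\lambda)\asymp1/\lambda$, and $\mu(\lambda)\asymp1/\lambda$ by \eqref{mub}. When $\sigma_Y>0$ we have $\xi(t)\lesssim\sqrt t\asymp\eta(t)$, and \eqref{easy} applies again. When $\sigma_X>0$ we have $\xi(t)\asymp\zeta(t)\asymp\sqrt t$ and $\omega_n\asymp\eta_n$, while $t_{n+1}\asymp t_n$ by Lemma \ref{seq} (i). Therefore
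\[
\sum_n\omega_nN_n\asymp\sum_n\frac{\eta_n}{\sqrt{t_n}}\asymp\int_1^\infty\frac{dp}{\sqrt p\,\Phi_Y(p)}=2\int_{\Phi_Y(1)}^\infty\big(\sqrt{\Psi_Y(\lambda)}-1\big)\frac{d\lambda}{\lambda^2}.\qedhere
\]
\end{proof}

\begin{Cor}
Let $\Psi_X(\lambda)=c_X\lambda^\alpha$ and $\Psi_Y(\lambda)=c_Y\lambda^\beta$ with $c_X,c_Y>0$ and $\alpha,\beta\in(1,2]$. The solution of \eqref{SDE} is strong if and only if \eqref{stable} holds.
\end{Cor}

\begin{proof}
By Corollary \ref{cg} we may assume $\gamma:=\alpha\vee\beta<2$ and $\Psi_X\ne\Psi_Y$. As $t\downarrow0$, $t^{-1/\gamma}Q_t$ converges in law to a strictly $\gamma$-stable variable. Let $p$ be the probability that this variable is positive. Since $1<\gamma<2$, we have $p<1/2$ when its positive jumps predominate, which is the case under \eqref{stable}. Otherwise $p>1/2$. Fristedt's formula and $\bE|Q_t|\lesssim t^{1/\gamma}$ for $t\le1$ give, as $\lambda\to\infty$,
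\[
-\log\varphi_+(\lambda)=\int_0^\infty e^{-t}\,\bE\big(1-e^{-\lambda Q_t};Q_t>0\big)\frac{dt}t=(\gamma p+o(1))\log\lambda .
\]
Likewise $\varphi_-(\lambda)=\lambda^{-\gamma(1-p)+o(1)}$. If $p<1/2$, then $\xi\lesssim\eta$, and the series diverges by \eqref{easy}.

Let $p>1/2$, so that $\zeta\asymp\xi$. The inequality $|1-e^{i\theta r}|\lesssim1-e^{-|\theta|r}$, applied to the ladder exponent, gives $|\bE e^{i\theta S}|\gtrsim\varphi_+(|\theta|)$. The Wiener--Hopf factorization gives $|\bE e^{i\theta S}|\,|\bE e^{i\theta I}|\lesssim|\theta|^{-\gamma}$. Hence $|\bE e^{i\theta I}|\le|\theta|^{-\gamma(1-p)+o(1)}$ as $|\theta|\to\infty$, and \eqref{four} yields
\[
\lambda\mu(\lambda)\le\lambda^{-\min\{\gamma(2p-1),\,\gamma-1\}+o(1)} .
\]
Since $\omega_nN_n\lesssim\mu(1/\zeta_n)/\zeta_n$, the series converges.
\end{proof}

\begin{Cor}\label{slow}
Let $Y_t=t$, and let $\Psi_X(\lambda)/\lambda$ be unbounded and slowly varying at infinity. The solution of \eqref{SDE} is strong if and only if
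\[
\int^\infty\frac{d\lambda}{\Psi_X(\lambda)\log(\Psi_X(\lambda)/\lambda)}=\infty .
\]
\end{Cor}

\begin{proof}
Here $Q$ is spectrally negative and $\Psi_Q\sim\Psi_X$. So $\varphi_+(\lambda)\asymp1/\lambda$ and $\varphi_-(\lambda)\asymp w(1/\lambda)$ for large $\lambda$. By \eqref{der} for $Q$, the density of $I$ at $r$ is $\lesssim w(r)/(r\wedge1)$. Splitting according to whether $I$ and $I'$ exceed $1/\lambda$, and using Karamata's theorem, we get
\[
\varphi_-(\lambda)^2\le\bE e^{-\lambda|I-I'|}\lesssim w(1/\lambda)^2+\frac1\lambda\Big(1+\int_{1/\lambda}^1\frac{w(r)^2}{r^2}dr\Big)\lesssim w(1/\lambda)^2 .
\]
Thus $\mu\asymp1/\Psi_X$. For large $n$ we have $\eta_n=t_n<\xi_n$, and so $\omega_nN_n\asymp w(t_n)\lesssim v_n$.

On $[1/\xi_n,1/\xi_{n+1}]$ we have $\Psi_X(\lambda)/\lambda\asymp1/v_n$. So the integral over this interval is $\asymp v_n\log(\xi_n/\xi_{n+1})/\log(1/v_n)$. This is $\lesssim v_n$, because $\xi_{n+1}\ge t_n/2$ by Lemma \ref{seq} (i). The indices with $v_{n+1}\le v_n/2$ therefore contribute a finite amount to both the series and the integral. For the other indices, \eqref{rec} gives $t_n/2\le\xi_{n+1}\le t_n$, and both contributions are $\asymp v_n$.
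\end{proof}

\begin{Rem}
The sequence $(t_n)$ in Theorem \ref{main} cannot be replaced by $(2^{-n})$. In the setting of Corollary \ref{slow}, that choice would lead to the integral $\int^\infty d\lambda/\Psi_X(\lambda)$. For $\Psi_X(\lambda)\sim\lambda\log\lambda\,(\log\log\lambda)^{1/2}$ this integral diverges, and yet there is no strong solution.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{BRP} N.~Beelders, L.~Ramsden and A.~D.~Papaioannou. L\'evy processes under level-dependent Poissonian switching. arXiv:2505.00453.
\bibitem{Be} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{FIKP} E.~R.~Fernholz, T.~Ichiba, I.~Karatzas and V.~Prokaj. Planar diffusions with rank-based characteristics and perturbed Tanaka equations. \emph{Probab. Theory Related Fields} 156, 2013.
\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.
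\bibitem{KSS} I.~Karatzas, A.~N.~Shiryaev and M.~Shkolnikov. On the one-sided Tanaka equation with drift. \emph{Electron. Commun. Probab.} 16, 2011.
\bibitem{KM} H.~Kaspi and A.~Mandelbaum. L\'evy bandits: multi-armed bandits driven by L\'evy processes. \emph{Ann. Appl. Probab.} 5, 541--565, 1995.
\bibitem{Ku} T.~G.~Kurtz. The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities. \emph{Electron. J. Probab.} 12, 2007.
\bibitem{Ky} A.~E.~Kyprianou. \emph{Fluctuations of L\'evy Processes with Applications}. Second edition, Springer, 2014.
\bibitem{KL} A.~E.~Kyprianou and R.~L.~Loeffen. Refracted L\'evy processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46, 2010.
\bibitem{LR} Y.~Le Jan and O.~Raimond. Three examples of Brownian flows on $\bR$. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50, 2014.
\bibitem{Ma} A.~Mandelbaum. Continuous multi-armed bandits and multiparameter processes. \emph{Ann. Probab.} 15, 1527--1556, 1987.
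\bibitem{No} K.~Noba. Approximation and duality problems of refracted processes. \emph{Potential Anal.} 53, 2020. arXiv:1806.05433.
\bibitem{NY} K.~Noba and K.~Yano. Generalized refracted L\'evy process and its application to exit problem. \emph{Stochastic Process. Appl.} 129, 2019. arXiv:1608.05359.
\bibitem{Pr} V.~Prokaj. The solution of the perturbed Tanaka-equation is pathwise unique. \emph{Ann. Probab.} 41, 2013.
\bibitem{RU} M.~Ram\'irez and G.~Uribe Bravo. The sticky L\'evy process as a solution to a time change equation. arXiv:2301.00063.
\bibitem{SW} R.~J.~Samanta and A.~R.~Watson. Long-term behaviour of refracted L\'evy processes in a half-line. arXiv:2609.29326.
\bibitem{Wa} J.~Warren. Branching processes, the Ray--Knight theorem, and sticky Brownian motion. \emph{S\'eminaire de Probabilit\'es XXXI}, Lecture Notes in Math. 1655, Springer, 1997.
\end{thebibliography}

\end{document}
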